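\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\hG}{\widehat G}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\Rc}{\mathcal R^{\mathrm c}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tMc}{\widetilde M^{\mathrm c}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

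\title[Topological freeness for abelian groups]{Topological freeness for actions of locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that an action of a second countable locally compact abelian group on a separable nuclear prime $C^*$-algebra is topologically free if and only if all its twisted crossed products by closed subgroups are prime. Topological freeness means here that the irreducible representations which induce irreducibly are dense in the spectrum. A criterion for arbitrary separable nuclear algebras and a simplicity criterion for diagonal actions are derived.
\end{abstract}
\maketitle

\section*{Introduction}
Topological freeness converts information about an action on the spectrum of a $C^*$-algebra into information about the ideals of its crossed product. For discrete groups it yields uniqueness theorems and simplicity criteria \cite{AS}, which Kwa\'sniewski \cite{Kwa} extended to crossed products by Hilbert bimodules. For separable algebras and the group $\Z$ the ideals in turn detect topological freeness. This is due to Olesen and Pedersen \cite[Thm. 10.4]{OP} for automorphisms and to Kwa\'sniewski and Meyer \cite{KM} for bimodules. In particular, a $\Z$-action on a separable prime algebra is topologically free exactly when its crossed product is prime. For other discrete groups, primeness of reduced crossed products is characterized in \cite{KKS}.

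When the group is not discrete, the role of a point with trivial stabilizer is taken by an irreducible representation which remains irreducible when induced to the crossed product. These are the type I orbits with trivial stabilizer studied by Kishimoto \cite{Ki1,Ki2}. He related their existence to covariant irreducible representations and to norm estimates in spectral subspaces. For compact abelian groups, Bratteli, Elliott, Evans and Kishimoto \cite{BEEK} showed that such estimates follow from primeness and proper outerness. Their argument uses the discreteness of the dual group, and we know of no published counterpart for groups containing a copy of $\R$.

We prove such a theorem for all second countable locally compact abelian groups and all separable nuclear $C^*$-algebras. For a prime algebra, the action is topologically free if and only if every \emph{twisted} crossed product by a closed subgroup is prime. Thus the ideal structure again detects topological freeness, but one needs a family of crossed products. We identify a small sufficient family and show that the twists cannot be omitted for $\R^2$. The general case reduces to the prime one, one primitive ideal at a time. Nuclearity is used essentially, and we do not know whether it can be dropped from the theorem.

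The starting point is the resonance phenomenon discovered by Houdayer and Marrakchi \cite{HM} in their work on flows on $\mathrm{II}_1$ factors and bicentralizers. Lemma \ref{resonance} is a form of it. We show that it confines every obstruction to topological freeness, locally, to a single twisted crossed product. The use of idempotent completely positive maps follows Hamana \cite{Ham}. Obtaining partial isometries from polar decompositions in a standard form goes back to Connes and St{\o}rmer \cite{CS}, see also \cite{BMO}. The category arguments are in the spirit of \cite{BEEK,Ki1}.

\subsubsection*{Conventions}
$G$ is a second countable locally compact abelian group, written additively. We fix a decomposition $G=\R^n\times G'$ and a compact open subgroup $G_0\subset G'$. Multiplier algebras are denoted by $\M(\cdot)$, and ``ucp'' means unital completely positive. For a ucp map $\Psi$ between von Neumann algebras, $\Psi\otimes\id$ is its entrywise extension to the tensor products with $\B(\HH)$. A multiplier on a group is a Borel $2$-cocycle with values in the circle.

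\section{Crossed products, induced representations and relative commutants}

Let $\alpha$ be a continuous action of $G$ on a $C^*$-algebra $A$. We put $B=A\rtimes G$, with canonical unitaries $u_t$ and dual action $\theta_q(au_t)=q(t)au_t$, $q\in\hG$. For a closed subgroup $H$ with a multiplier $\omega$, the twisted crossed product is $A\rtimes_\omega H$. A representation $\pi$ of $A$ induces the representation $\Ind\pi=\bar\pi\rtimes U$ of $B$ on $L^2(G,\HH_\pi)$, where
\begin{equation}\label{regular}
(\bar\pi(a)\zeta)(t)=\pi(\alpha_t(a))\zeta(t),\quad (U_s\zeta)(t)=\zeta(t+s),\quad (V_q\zeta)(t)=\overline{q(t)}\zeta(t).
\end{equation}
The unitaries $V_q$ implement $\theta$. We use the following standard facts, cf. \cite{Ped,Wil}.
\begin{itemize}
\item[(a)] The ideals of $A\rtimes_\omega H$ invariant under the dual action are the $I\rtimes_\omega H$, where $I$ is an $H$-invariant ideal of $A$. Hence a representation which is faithful on $A$ and has an invariant kernel is faithful.
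\item[(b)] Induction may be done in stages and preserves inclusion of kernels. We have $\ker\Ind\pi=I\rtimes G$, where $I$ is the largest invariant ideal in $\ker\pi$, and $\Ind_H^G(\rho|_H)\cong\rho\otimes\lambda_{G/H}$ for every covariant representation $\rho$.
\item[(c)] Let $C\subset\B(\HH)$ be nondegenerate. A nondegenerate homomorphism from $C$ to an injective von Neumann algebra extends to a ucp map on $\B(\HH)$, and every such extension is an $\M(C)$-bimodule map.
\end{itemize}

\begin{definition}
An irreducible representation $\pi$ of $A$ is \emph{free} if $\Ind\pi$ is irreducible.
\end{definition}

If $w\pi(\alpha_t(\cdot))w^*=\pi$ for a unitary $w$ and some $t\ne0$, then $\zeta\mapsto w\zeta(\cdot+t)$ is a non-scalar operator commuting with $\Ind\pi$. So a free representation has trivial stabilizer in $G$. For discrete $G$ the converse holds as well.

For the rest of this section $A$ is separable, nuclear and prime. Fix a faithful irreducible representation $\pi_0$ and put $M=\bar\pi_0(A)''$. The action $\alpha$ extends to $M$. It is ergodic on the centre, because an invariant central element commutes with $\bar\pi_0(A)$, $U$ and $V$. Let $\tM=M\rtimes G$ act on a Hilbert space $\HH$ as in \eqref{regular}. Then $B$ is weakly dense in $\tM$, so $\tM$ is injective. The group $\GG=G\times\hG$ acts on $\tM$ by
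$$
\beta_{(s,q)}=\sigma_s\theta_q,\qquad \sigma_s=\Ad u_s,\quad \theta_q=\Ad V_q .
$$
We identify $\GG$ with its dual by the symmetric pairing $\langle(s,q),(t,p)\rangle=p(s)q(t)$. The action $\beta$ is ergodic on the relative commutant
$$
\RR=M'\cap\tM,
$$
since $\RR^\theta$ is the centre of $M$. We write $\tMc$ and $\Rc$ for the $C^*$-subalgebras on which $\beta$ is norm continuous. Let $\Lambda\subset\GG$ be the closed subgroup generated by the Arveson spectrum of $\beta$ on $\RR$.

\begin{lemma}\label{resonance}
We have $\langle\lambda,\lambda'\rangle=1$ for all $\lambda,\lambda'\in\Lambda$.
\end{lemma}
\begin{proof}
Otherwise there are nonzero $x,y\in\RR$ with compact spectra $K,K'$ such that the pairing never equals $1$ on $K\times K'$. Write $\lambda=(t,p)$ and $\lambda'=(t',p')$. The function $(p,t')\mapsto p(t')$ belongs locally to the Fourier algebra of $\hG\times G$. Indeed, it is smooth in the real variables, and it is a multiple of a character on each coset of $G_0^\perp\times G_0$ in $\widehat{G'}\times G'$. So there is $k\in L^1(G\times\hG)$ with $\iint k(s,q)p(s)q(t')\,ds\,dq=p(t')$ for $(\lambda,\lambda')$ near $K\times K'$. We claim that
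\begin{equation}\label{braid}
yx=\iint k(s,q)\,\sigma_s(x)\theta_q(y)\,ds\,dq .
\end{equation}
If $y$ is replaced by $mu_{t'}$, with $m\in M$ and $t'$ near the projection of $K'$, both sides equal $\sigma_{t'}(x)mu_{t'}$. Both sides are normal in $y$, and $y$ lies in the weakly closed span of such elements. This proves \eqref{braid}.

Put $F(g,g')=\beta_g(x)\beta_{g'}(y)$ and $F'(g,g')=\beta_{g'}(y)\beta_g(x)$. By \eqref{braid}, applied to translates, $F'$ is the convolution of $F$ with a finite measure whose Fourier transform is $p(t')$ near $K\times K'$. By symmetry, $F$ is the convolution of $F'$ with a measure whose transform is $p'(t)$ there. Hence $F$ is annihilated by a measure whose transform is $1-\langle\lambda,\lambda'\rangle$ near $K\times K'$. Since the spectrum of $F$ lies in $K\times K'$, it is empty, and $F=0$. Thus $x$ annihilates the join of the range projections of the $\beta_g(y)$. This join is $1$ by ergodicity, a contradiction.
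\end{proof}

By a \emph{test pair} $(H,\Omega)$ we mean either a closed subgroup $H$ together with $\Omega=0$, or a subgroup $H=W\times G_0$, where $W\subset\R^n$ is a linear subspace, together with a real skew-symmetric bilinear form $\Omega$ on $W$. We extend $\Omega$ to $G$ through projections $G\to\R^n\to W$ and put
$$
\omega_\Omega=e^{i\Omega/2},\qquad \hat s=e^{i\Omega(s,\cdot)}\in\hG,\qquad L(H,\Omega)=\{(t,p):t\in H,\ p|_H=\hat t|_H\}.
$$

\begin{lemma}\label{structure}
Some open subgroup $\Lambda_0$ of $\Lambda$ is contained in $L(W\times G_0,\Omega)$ for some $W$ and $\Omega$.
\end{lemma}
\begin{proof}
The subgroup $\GG_0=(\R^n\times G_0)\times(\R^n\times G_0^\perp)$ is open in $\GG$. Its projection $\mathrm{pr}$ onto $\R^n\times\R^n$ has compact kernel, and the pairing on $\GG_0$ factors through $\mathrm{pr}$. So $\mathrm{pr}(\Lambda\cap\GG_0)$ is a closed subgroup, and its identity component $S$ is a linear subspace which is open in it. By Lemma \ref{resonance}, $p\cdot t'+p'\cdot t=0$ for $(t,p),(t',p')\in S$. Let $W$ be the first projection of $S$. Then $\Omega(t,t')=p\cdot t'$ is a well defined skew-symmetric form on $W$, and we take $\Lambda_0=\Lambda\cap\mathrm{pr}^{-1}(S)$.
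\end{proof}

\section{The main theorem and its consequences}

\begin{definition}
The action $\alpha$ is \emph{topologically free} if the classes of free representations are dense in $\widehat A$.
\end{definition}

For countable discrete groups and separable algebras this is the usual notion, by the Baire category theorem.

\begin{theorem}\label{main}
Let $G$ act on a separable nuclear prime $C^*$-algebra $A$. The following are equivalent:
\begin{itemize}
\item[(i)] the action is topologically free;
\item[(ii)] $A$ has a faithful free representation;
\item[(iii)] there is a covariant representation $(\pi,U)$ such that $\pi$ is irreducible and $\pi\rtimes U$ is faithful;
\item[(iv)] $A\rtimes_\omega H$ is prime for every closed subgroup $H\subset G$ and every multiplier $\omega$ on $H$;
\item[(v)] for each $t\neq0$ there is a faithful irreducible representation $\pi$ with $\pi\circ\alpha_t\not\cong\pi$, and $A\rtimes_{\omega_\Omega}(W\times G_0)$ is prime for every subspace $W\subset\R^n$ and every skew-symmetric form $\Omega$ on $W$.
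\end{itemize}
\end{theorem}

The relations between (i), (ii) and (iii) belong to the circle of results in \cite{Ki1,Ki2}. The substance of the theorem is that (iv) and (v) imply them. The first half of (v) says that each $\alpha_t$, $t\neq 0$, is properly outer, cf. \cite[Thm. 6.6]{OP}. If $G$ has a compact open subgroup, the second half concerns the single algebra $A\rtimes G_0$. Twists occur in (v) only when $n\geq2$.

\begin{remark}
The twists cannot be omitted. Let $Z$ be the quotient of $SL_2(\C)$ by a cocompact lattice. The upper unipotent subgroup $\R^2$ acts freely on $Z$, and each of its nontrivial closed subgroups $S$ has a dense orbit, by Moore's ergodicity theorem \cite{Moo}. Hence every twisted crossed product $C(Z)\rtimes_\omega S$ is prime: induce the evaluation at a point with dense orbit. Let $A_0=C(Z)\rtimes\R^2$ carry the dual action. Let $Y$ be the Schr\"odinger representation of $\R^2$, and give $A=A_0\otimes\K(\HH_Y)$ the product of the dual action with $\Ad Y$.

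If $H$ is trivial, cyclic or a line, then $A\rtimes H$ is Morita equivalent to $C(Z)\rtimes H^\perp$, so it is prime. By the theorem for $\Z$, the first half of (v) holds. Next, $A\rtimes\R^2$ is stably isomorphic to $A_0\rtimes_\omega\R^2$ with $\omega$ nondegenerate. In this algebra the new unitaries commute with $C(Z)$ and generate a copy of the compact operators. Splitting this copy off leaves a twisted crossed product of $C(Z)$ by $\R^2$, which is prime. Thus (v) holds as far as $\Omega=0$ is concerned. However, twisting by the multiplier of $Y$ gives an algebra Morita equivalent to $A_0\rtimes\R^2$, hence to $C(Z)$. So the action is not topologically free.
\end{remark}

For $P\in\Prim(A)$ let $G_P$ be its stabilizer. It is closed and acts on $A/P$.

\begin{corollary}[arbitrary nuclear algebras]
Let $G$ act on a separable nuclear $C^*$-algebra $A$. A primitive ideal $P$ is the kernel of a free representation if and only if $(A/P)\rtimes_\omega H$ is prime for all closed subgroups $H\subset G_P$ and all multipliers $\omega$. In particular, the action is topologically free if and only if such ideals are dense in $\Prim(A)$.
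\end{corollary}
\begin{proof}
Let $\pi$ be irreducible with kernel $P$. By Theorem \ref{main} it suffices to show that $\pi$ is free for $G$ if and only if it is free for $G_P$. For an ideal $I$ of $A$, the projection onto the essential subspace of $\bar\pi(I)$ is multiplication by the indicator of $\{t:\alpha_t(I)\not\subset P\}$. Countably many of these open sets separate the points of $G/G_P$, so $L^\infty(G/G_P)\subset\bar\pi(A)''$. By induction in stages and the imprimitivity theorem, the commutant of $\Ind\pi$ is isomorphic to that of the representation induced to $G_P$.
\end{proof}

For non-discrete groups, topological freeness does not force simplicity of the crossed product, as the gauge action on the CAR algebra shows. It does make simplicity stable under diagonal actions.

\begin{corollary}[simplicity criterion]
Suppose that $G$ acts topologically freely on a separable nuclear simple $C^*$-algebra $A$ and that $A\rtimes G$ is simple. Let $G$ act on a unital $C^*$-algebra $D$. Then every proper ideal of $(A\otimes D)\rtimes G$ is contained in $(A\otimes I)\rtimes G$ for a proper invariant ideal $I$ of $D$. In particular, $(A\otimes D)\rtimes G$ is simple if and only if $D$ has no nontrivial invariant ideals.
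\end{corollary}
\begin{proof}
Let $J$ be a proper ideal, the kernel of a nondegenerate representation $\rho$. As $\rho$ is faithful on $B$, fact (c) gives a ucp map $\Psi$ into $\tM$ with $\Psi\rho(b)=b$ for $b\in B$. Then $\kappa=\Psi\rho|_D$ is a $G$-equivariant map into $\RR$. For a probability density $f$ on $\hG$ put
$$
\Psi_f(z)=\int f(q)\,\theta_q\Psi\rho(\theta_q^{-1}(z))\,dq,\qquad z\in(A\otimes D)\rtimes G .
$$
Then $\Psi_f(db)=\kappa_f(d)b$, where $\kappa_f(d)=\int f(q)\theta_q(\kappa(d))\,dq\in\Rc$. Let $\Phi$ be the map from Lemma \ref{killing} below. Then $\tau_f=\Phi\kappa_f$ is an invariant state of $D$, and $\Phi\Psi_f$ is the slice map $E_{\tau_f}\colon db\mapsto\tau_f(d)b$. For $z\in J$ we get $\|E_{\tau_f}(z)\|\le\int f(q)\|\theta_q^{-1}(z)-z\|\,dq$. Let $f$ concentrate at the trivial character, and let $\tau$ be a cluster point of the $\tau_f$. Then $E_\tau$ vanishes on $J$ and intertwines the dual actions. So $J$ lies in a proper $\theta$-invariant ideal. By (a), and since $A$ is simple and nuclear, this ideal has the required form.
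\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout, $A$ is separable, nuclear and prime. The main task is to derive from (iv) or (v) the estimate \eqref{estimate} below. We first collapse the relative commutant $\RR$ to the scalars. This gives a covariant irreducible representation after tensoring with the CAR algebra, and a polar decomposition then removes the extra tensor factor.

Let $\mathcal S$ be the set of $\beta$-equivariant ucp maps $\tMc\to\tMc$ which fix $B$ pointwise. It is a semigroup, compact in the point-weak$^*$ topology. Its elements are $A$-bimodule maps, so they preserve $\Rc$. A ucp map $\Phi_0\colon\tM\to\tM$ fixing $B$ commutes with $\sigma$, by (c). An invariant mean of the maps $\theta_q\Phi_0\theta_q^{-1}$ therefore restricts to an element of $\mathcal S$, which we call the \emph{average} of $\Phi_0$.

\begin{lemma}\label{splitting}
Let $(H,\Omega)$ be a test pair such that $C=A\rtimes_{\omega_\Omega}H$ is prime. Let $D\subset\Rc$ be the fixed point algebra of $L(H,\Omega)^\perp$. Then some $\Phi\in\mathcal S$ maps $D$ into $\C1$.
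\end{lemma}
\begin{proof}
Let $G$ act on $D$ by $\sigma$. The inclusions and the unitaries $u_t$ define a representation $\rho$ of $(A\otimes D)\rtimes G$ on $\HH$. The group $L(H,\Omega)^\perp$ contains $(0,q)$ for $q\in H^\perp$ and $(s,\hat s)$ for $s\in H$. So $D$ commutes with the corresponding unitaries $V_q$ and $u_sV_{\hat s}$.

Let $Y$ be the Schr\"odinger representation of $H$ modulo the radical of $\Omega$, with $Y_sY_t=e^{-i\Omega(s,t)/2}Y_{s+t}$. It is one-dimensional if $\Omega=0$. On $\HH\otimes\HH_Y$ put
$$
X_s=V_{\hat s}\otimes Y_s,\qquad w_s=(u_s\otimes1)X_s,\qquad s\in H .
$$
The relation $V_qu_tV_q^*=q(t)u_t$ shows that $X$ commutes with $A$ and with $w$. It also shows that $w$ is an $\omega_\Omega$-representation which implements $\alpha|_H$ and commutes with $D$. The resulting representation of $C$ is faithful by (a), since the $V_q\otimes1$ implement the dual action. By the Stone--von Neumann theorem, we may rewrite the Hilbert space as $\HH_1\otimes\HH_Y$ so that $X_s=1\otimes Y_s$. Then $C$ acts on $\HH_1$, and $u_s\otimes1$ becomes $w_s\otimes Y_s^*$.

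Extend a faithful irreducible representation of $C$ to a ucp map $\Psi$ on $\B(\HH_1)$. By (c), $\Psi\otimes\id$ is a bimodule map over $\M(C\otimes\K(\HH_Y))$. Since $D$ commutes with $C$, we have $(\Psi\otimes\id)(d)=1\otimes\kappa(d)$ for a ucp map $\kappa\colon D\to\B(\HH_Y)$. Composing $\Psi\otimes\id$ with $\rho|_H$ thus gives a map
$$
(A\otimes D)\rtimes H\to\M(C\otimes\K(\HH_Y)),\qquad (a\otimes d)u_s\mapsto aw_s\otimes\kappa(d)Y_s^* .
$$
It intertwines the dual actions. Hence it vanishes on the smallest invariant ideal $I\rtimes H$ containing $\ker(\rho|_H)$. So $(\id\otimes\kappa)(I)=0$, and there is a state $\tau_0$ of $D$ with $(\id\otimes\tau_0)(I)=0$.

The representation $\Ind_H^G(\rho|_H)\cong\rho\otimes\lambda_{G/H}$ is the direct integral of the twists of $\rho$ by the characters $q\in H^\perp$. Each twist is equivalent to $\rho$ by means of $V_q$. So (b) gives $\ker\rho\subset I_0\rtimes G$, where $I_0$ is the largest $G$-invariant ideal in $I$. Let $\tau$ be an invariant mean of the states $\tau_0\circ\sigma_t$. Then $\id\otimes\tau$ is equivariant and vanishes on $I_0$. Therefore $db\mapsto\tau(d)b$ defines a completely positive contraction from the image of $\rho$ onto $B$. Extend it to $\Phi_0\colon\tM\to\tM$ by injectivity. As $B$ is nondegenerate, $\Phi_0$ is unital and $\Phi_0(d)=\tau(d)1$. Since $D$ is $\theta$-invariant, the average of $\Phi_0$ has the required property.
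\end{proof}

\begin{lemma}\label{killing}
If (iv) or (v) holds, then some $\Phi\in\mathcal S$ maps $\Rc$ into $\C1$.
\end{lemma}
\begin{proof}
Take $\Lambda_0$ as in Lemma \ref{structure}. The group $\Lambda^\perp$ acts trivially on $\RR$, and $\Lambda_0^\perp/\Lambda^\perp$ is compact. So $\Rc$ is the closed span of the eigenspaces $\RR_\chi$ of this compact group, $\chi\in\Lambda/\Lambda_0$. Every element of $\mathcal S$ preserves each of them. By Lemmas \ref{structure} and \ref{splitting}, the closed subsemigroup $\{\Phi\in\mathcal S:\Phi(\RR_0)=\C1\}$ is nonempty. By Ellis' lemma it contains an idempotent $E$.

It suffices to find, for each $\chi\neq0$, a map $\Phi_\chi\in\mathcal S$ with $\Phi_\chi E(\RR_\chi)=0$. Indeed, we may then take a cluster point of finite products of $E$ and the maps $\Phi_\chi E$.

The range of $E$ is a $C^*$-algebra for the Choi--Effros product $x\circ y=E(xy)$. For $x,y\in E(\RR_\chi)$ the products $x^*\circ y$ and $x\circ y^*$ are scalars. If $\|x\|=1$, then $x$ is unitary for this product and $y=x\circ(x^*\circ y)\in\C x$. So if $E(\RR_\chi)\ne0$, it is spanned by an eigenvector $v$ of $\beta$, with an eigenvalue $(t,p)$ which is nontrivial. By ergodicity we may take $v$ to be unitary in $\RR$. The element $m=vu_t^*$ is fixed by $\theta$, so it lies in $M$. Hence $v^2=mu_tv=\sigma_t(v)v=p(t)v^2$, and $p(t)=1$.

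Suppose that (iv) holds or that $t=0$. Let $H$ be the closed subgroup generated by $t$. Then $(t,p)\in L(H,0)$ and $A\rtimes H$ is prime. Lemma \ref{splitting} gives $\Phi_\chi$ with $\Phi_\chi(v)$ scalar, and this scalar is $0$ by equivariance.

Suppose that (v) holds and $t\ne0$. Choose $\pi$ as in (v) and extend it to a ucp map $\Psi\colon M\to\B(\HH_\pi)$. Since $am=m\alpha_t(a)$ for $a\in A$, the operator $\Psi(m)$ intertwines inequivalent irreducible representations, so it vanishes. As $\alpha_s(m)=p(s)m$, the map $\Psi\otimes\id$ on $\tM\subset M\mathbin{\bar\otimes}\B(L^2(G))$ kills $v=mu_t$. On $B$ it equals the faithful representation $\Ind\pi$. Compose it with a ucp map into $\tM$ extending the inverse of $\Ind\pi$, and let $\Phi_\chi$ be the average of the composition.
\end{proof}

\begin{lemma}\label{transitive}
If (iv) or (v) holds, then for all $x,y\in B$
$$
\sup\{\|(y\otimes1)a(x\otimes1)\|:\ a\in A\otimes\mathbb M_k,\ \|a\|\le1,\ k\geq1\}=\|x\|\|y\| .
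$$
\end{lemma}
\begin{proof}
We may assume that $x,y$ are positive of norm one. Suppose that the square of the supremum is $c<1$. By Kaplansky's theorem the same bound holds for contractions in $M\mathbin{\bar\otimes}\B(\ell^2)$. Fix $0<\eps<(1-c)/4$ and $r>9/\eps^2$. We claim that there is $z\in M'\subset\B(\HH)$ with
\begin{equation}\label{robust}
0\le z\le r,\qquad y^2\le z+\eps,\qquad xzx\le c+\eps .
\end{equation}
If not, the Hahn--Banach theorem gives positive normal functionals $\varphi_1,\varphi_2$ on $\B(\HH)$, with $\|\varphi_1\|+\|\varphi_2\|=1$, such that $\varphi_1(z+\eps-y^2)+\varphi_2(c+\eps-xzx)<0$ whenever $z\in M'$ and $0\le z\le r$. Let $\varphi_3$ be the positive part of the restriction of $\varphi_1-\varphi_2(x\cdot x)$ to $M'$. Then
$$
\varphi_1(y^2)\ge c\|\varphi_2\|+\eps+r\|\varphi_3\| ,
$$
and in particular $\|\varphi_3\|\le1/r$. Represent $\varphi_j$ by a vector $\xi_j\in\HH\otimes\ell^2$. For $z\in M'$ we have $\|z\xi_1\|^2\le\|zx\xi_2\|^2+\|z\xi_3\|^2$. Hence $\xi_1=ax\xi_2+a'\xi_3$ for some contractions $a,a'\in M\mathbin{\bar\otimes}\B(\ell^2)$. It follows that
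$$
\varphi_1(y^2)\le(\sqrt c\,\|\xi_2\|+r^{-1/2})^2<c\|\varphi_2\|+\eps,
$$
a contradiction. This proves the claim.

Applying a conditional expectation onto $\tM$, we may assume that $z\in\RR$. Average $\beta_g(z)$ over a small neighbourhood of the identity of $\GG$. As $x,y\in\tMc$, we obtain an element of $\Rc$ satisfying \eqref{robust} with $2\eps$ in place of $\eps$. Lemma \ref{killing} turns it into a scalar $\mu$ with $1\le\mu+2\eps$ and $\mu\le c+2\eps$. This contradicts the choice of $\eps$.
\end{proof}

\begin{lemma}\label{generic}
Let $C$ be a separable prime $C^*$-algebra, and let $\mathcal X_1,\mathcal X_2,\dots$ be subsets of the unit ball of $\M(C)$. Suppose that $\sup_{x\in\mathcal X_j}\|hxh\|=1$ for all $j$ and all positive $h\in C$ of norm one. Then there is a faithful irreducible representation $\pi$ of $C$ such that $\sup_{x\in\mathcal X_j}|\langle\pi(x)\xi,\xi\rangle|\ge1/3$ for all $j$ and all unit vectors $\xi$.
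\end{lemma}
\begin{proof}
The pure states form a Polish space, in which those with faithful GNS representation are comeagre. Let $O_j$ be the open set of pure states $\varphi$ with $|\varphi(x)|>1/3$ for some $x\in\mathcal X_j$. We show that it is dense. By Choquet's lemma, applied to the quasi-state space, every nonempty open set of pure states contains a nonempty set $\{\varphi:\varphi(h_0)>c\}$ with $h_0=h_0^*\in C$ and $c\ge0$. Let $h\ge0$ be a norm one function of $h_0$ supported in $(c,\infty)$, and choose $x\in\mathcal X_j$ with $\|hxh\|>2/3$. In a faithful irreducible representation, the compression of $x$ to the spectral subspace of $h_0$ for $(c,\infty)$ has numerical radius greater than $1/3$. This gives a vector state in $O_j$ with $\varphi(h_0)>c$.

By Baire's theorem there is a pure state $\varphi$ with faithful GNS representation $\pi$ such that $\varphi\circ\Ad u\in O_j$ for all $j$ and all $u$ in a countable dense set of unitaries of the unitization. Kadison's transitivity theorem finishes the proof.
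\end{proof}

For a von Neumann algebra $N$ we denote by $L^2(N)$ its standard form, see \cite[Ch. IX]{Tak}. It is an $N$-bimodule with a positive cone, and the canonical implementation of an action is again denoted by $U$. Put $F=(A\otimes A^{\mathrm{op}})\rtimes G$. If $A\subset N$ equivariantly, then $F$ acts on $L^2(N)$, because $A$ is nuclear.

\begin{lemma}\label{standard}
If (iv) or (v) holds, then $A$ embeds equivariantly and densely into a factor $N$ with separable predual such that $F$ acts faithfully on $L^2(N)$.
\end{lemma}
\begin{proof}
Let $Q=\overline{\bigcup Q_k}$, $Q_k=\mathbb M_{2^k}$, be the CAR algebra with the trivial action. Conditions (iv) and (v) pass to $A\otimes Q$, so Lemma \ref{transitive} applies to it. The matrix algebra in that lemma may be placed in the relative commutant of any $Q_k$ in $Q$. Hence
$$
\sup\{\|yax\|:a\in A\otimes Q,\ \|a\|\le1\}=\|x\|\|y\|,\qquad x,y\in B\otimes Q .
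$$
In particular, $B\otimes Q$ is prime. Apply Lemma \ref{generic} to it, with the sets $\{u^*a:a\in A\otimes Q,\ \|a\|\le1\}$, where $u$ runs over a countable dense set of unitaries of the unitization. We get a faithful irreducible representation on a space $\mathcal L$ with $\sup_a|\langle a\xi,\eta\rangle|\ge1/3$ for all unit vectors $\xi,\eta$. So $A\otimes Q$ is irreducible on $\mathcal L$, and the weak closure $N$ of $A$ is a factor.

The representation of $F$ on $L^2(\B(\mathcal L))=\mathcal L\otimes\overline{\mathcal L}$ has the same kernel as the corresponding homomorphism $F\to\M(B\otimes\K(\overline{\mathcal L}))$. The latter intertwines the dual actions, so both are faithful by (a). It remains to show that this representation is weakly contained in $L^2(N)$.

The algebras $N_k=N\otimes Q_k$ are invariant and have dense union in $\B(\mathcal L)$, and $L^2(N_k)$ is a multiple of $L^2(N)$. Fix a unit vector $\xi\in\mathcal L$, with vector state $\varphi$ and rank one projection $e_\xi\in L^2(\B(\mathcal L))$. Let $\xi_k\in L^2(N_k)_+$ represent $\varphi|_{N_k}$. We claim that for $a,b\in\bigcup N_k$ and $t\in G$
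\begin{equation}\label{martingale}
\langle a(U_t\xi_k)b,\xi_k\rangle\longrightarrow\langle a(U_te_\xi)b,e_\xi\rangle .
\end{equation}
Let $t=0$, so that the right side is $\varphi(a)\varphi(b)$. Put $a'=a-\varphi(a)1$. For a positive contraction $e\in N_j$ and large $k$,
$$
|\langle a'\xi_kb,\xi_k\rangle|\le\|b\|\big(\|a'\|\|(1-e)\xi\|+\|ea'^*\xi\|\big).
$$
This is small when $e$ is strongly close to $e_\xi$, which proves \eqref{martingale} for $t=0$. For general $t$ choose a unitary $c\in\bigcup N_j$ with $\|c\xi-u_t\xi\|<\eps$. The Powers--St{\o}rmer inequality gives $\|U_t\xi_k-c\xi_kc^*\|^2\le2\eps$ for large $k$, and likewise for $e_\xi$. So the general case follows.

By \eqref{martingale} and dominated convergence, the matrix coefficients of $F$ at the vectors $ae_\xi b$ are limits of those at the vectors $a\xi_kb$. The vectors $ae_\xi b$ span a dense subspace, and the lemma follows.
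\end{proof}

\begin{lemma}\label{polar}
Let $N$ and $\mathcal U$ be von Neumann algebras, with $A$ weakly dense in $N$ and $N_*$ separable. Let $A\to\mathcal U$ be a homomorphism and $T\colon L^2(N)\to L^2(\mathcal U)$ an $A$-bimodule isometry. Then there is a partial isometry $v\in\mathcal U$, commuting with $A$, such that $T\xi=v|T\xi|$ is the polar decomposition for every cyclic $\xi\in L^2(N)_+$.
\end{lemma}
\begin{proof}
The map $T$ is an $A^{**}$-bimodule map. After cutting $\mathcal U$ by the image of the central support of $N$ in $A^{**}$, we may assume that $N\subset\mathcal U$ and that $T$ is $N$-bimodular. Fix a cyclic $\xi_0\in L^2(N)_+$, put $\eta=T\xi_0$, and let $\eta=v|\eta|$ and $s=v^*v$. Then $L^2(\mathcal U)s=\overline{\mathcal U\eta}$ is the closed span of $\mathcal U\,TL^2(N)$. So $s$ commutes with $N$ and does not depend on $\xi_0$.

Let $a\in N$ be entire for the modular group of $\xi_0$, and write $a_z$ for its value at $z\in\C$. From $a_{-i/2}\xi_0=\xi_0a$ we get $a_{-i/2}\eta=\eta a$ for all such $a$. Using this twice shows that the functional $\psi(x)=\langle\eta x,\eta\rangle$ satisfies $\psi(a_zx)=\psi(xa_{z-i})$ for $x\in\mathcal U$. In terms of the modular operator $\Delta$ of $\psi$ on $s\,\mathcal Us$, this says that $\Delta(a_z|\eta|)=a_{z-i}|\eta|$. Let $e$ be a spectral projection of $\Delta$ for a compact subset of $(0,\infty)$. The entire function $z\mapsto\Delta^{-iz}e\,a_z|\eta|$ has period $i$ and is bounded on horizontal strips, so it is constant. Comparing $z=0$ with $z=-i/2$ gives
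$$
a_{-i/2}|\eta|=\Delta^{1/2}(a|\eta|)=|\eta|a .
$$
Therefore $a_{-i/2}v|\eta|=\eta a=va_{-i/2}|\eta|$, and $v$ commutes with $N$.

For $x\in N$ we now have $T(x\xi_0x^*)=v\,x|\eta|x^*$. The vectors $x\xi_0x^*$ are dense in $L^2(N)_+$. So $T=vv^*T$, and $v^*T$ preserves positivity. For cyclic $\xi$ the right support of $T\xi$ is $s$, which proves the lemma.
\end{proof}

For a probability density $f$ on $G$ and $p\in\hG$ put $a_{f,p}=\int f(t)\overline{p(t)}\alpha_t(a)\,dt$. We consider the condition
\begin{equation}\label{estimate}
\sup_{a\in A,\ \|a\|\le1}\|ha_{f,p}h\|=1\quad\text{for all $f,p$ and all $h\in A_+$ with $\|h\|=1$.}
\end{equation}

\begin{lemma}\label{eigen}
Each of (i), (iv) and (v) implies \eqref{estimate}.
\end{lemma}
\begin{proof}
By Kaplansky's theorem we may take $a$ in the weak closure of $A$ in any covariant representation.

Assume (i). By Landstad's theorem, $\bar\pi(A)'$ is generated by $\Ind\pi(B)'$ and $V$. So if $\pi$ is free, multiplication by $p$ is a central unitary $a\in\bar\pi(A)''$ with $a_{f,p}=a$. The supremum in \eqref{estimate} is thus at least $\|\pi(h)\|^2$ for every free $\pi$, and so it equals $1$.

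Assume (iv) or (v), and take $N$ from Lemma \ref{standard}. Fix a cyclic unit vector $\xi_0\in L^2(N)_+$. Replacing $U_t$ by $p(t)U_t$ gives a second representation of $F$ on $L^2(N)$, which is irreducible because $N$ is a factor. Its vector state at $\xi_0$ is pure. Hence it is the limit of vector states of the original faithful representation \cite[3.4.1]{Dix}, given by unit vectors $\eta_k$. The functions $t\mapsto U_t\eta_k$ are equicontinuous, since for large $k$ the $\eta_k$ are almost fixed by one element of an approximate unit of $F$. The same holds for $t\mapsto U_t|\eta_k|$, by the Powers--St{\o}rmer inequality.

Fix a free ultrafilter, and let $\mathcal U$ be the von Neumann algebra generated by the bounded sequences in $N$ on the ultrapower of $L^2(N)$. It is in standard form with respect to the ultrapowers of the conjugation and of the positive cone \cite{Ray}, \cite[Thm. 3.18]{AH}. Each $U_t$ and $\alpha_t$ passes to the ultrapower. The choice of the $\eta_k$ gives an $A$-bimodule isometry $T\colon L^2(N)\to L^2(\mathcal U)$ with
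$$
T\xi_0=\eta:=(\eta_k),\qquad U_tT=p(t)TU_t .
$$
Let $v$ be as in Lemma \ref{polar}. Comparing the polar decompositions of the two sides of $U_tT\xi_0=p(t)TU_t\xi_0$ gives $\alpha_t(v)=p(t)v$. Let $\eta_k=v_k|\eta_k|$ be the polar decompositions and put $w=(v_k)\in\mathcal U$. Then $|\eta|=(|\eta_k|)$ and $wv^*v=v$.

Choose $x\in A$ with $\|x\xi_0\|=1$ and $\|hx\xi_0-x\xi_0\|<\eps$. The unit vectors $\zeta_2=x\eta$ and $\zeta_1=x|\eta|=v^*\zeta_2$ satisfy $\|h\zeta_j-\zeta_j\|<\eps$ and $\langle\alpha_t(w)\zeta_1,\zeta_2\rangle=p(t)$. By equicontinuity, the functions $t\mapsto\langle\alpha_t(v_k)x|\eta_k|,x\eta_k\rangle$ converge to $p$ locally uniformly along the ultrafilter. Hence $\langle(v_k)_{f,p}\,x|\eta_k|,x\eta_k\rangle\to1$, and so $\lim\|h(v_k)_{f,p}h\|\ge1-2\eps$.
\end{proof}

\begin{lemma}\label{free}
Condition \eqref{estimate} implies (ii).
\end{lemma}
\begin{proof}
Apply Lemma \ref{generic} to the sets $\{a_{f,p}:a\in A,\ \|a\|\le1\}$, for a countable dense family of pairs $(f,p)$. We obtain a faithful irreducible $\pi$ such that
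\begin{equation}\label{third}
\sup_{\|a\|\le1}|\langle\bar\pi(a)\zeta,V_q\zeta\rangle|\ge1/3
\end{equation}
for all $q\in\hG$ and all unit vectors of the form $\zeta=g\otimes\xi\in L^2(G)\otimes\HH_\pi$. Suppose that $\mathcal P=\Ind\pi(B)'$ is not $\C1$. The action $\gamma=\Ad V$ on $\mathcal P$ is ergodic, because $\pi$ is irreducible.

We claim that there are $q\in\hG$ and a nonzero projection $e\in\mathcal P$ with $\|e\gamma_q(e)\|<1/10$. If some $\gamma_q$ is not inner, it is properly outer by ergodicity. Connes' theorem \cite[Thm. 1.2.1]{Con}, that a properly outer automorphism $\gamma_q$ admits nonzero projections $e$ with $\|e\gamma_q(e)\|$ arbitrarily small, then applies. If all $\gamma_q$ are inner, then $\mathcal P$ is a factor, and the implementing unitaries are eigenvectors of $\gamma$. They are not all scalar, so one of them is multiplied by a scalar other than $1$ by some $\gamma_q$. A spectral projection of this unitary for a small arc proves the claim.

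The projection $e$ commutes with translations. After the Fourier transform it is a nonzero measurable field of projections $e(r)$, $r\in\hG$. As $\HH_\pi$ is separable, there are a unit vector $\xi$ and a set of finite positive measure on which $\|e(r)\xi-\xi\|<1/10$. This gives a unit vector $\zeta=g\otimes\xi$ with $\|e\zeta-\zeta\|\le1/10$. Since $e$ commutes with $\bar\pi(A)$, the left side of \eqref{third} is at most $2/10+\|eV_qe\|<1/3$, a contradiction. So $\pi$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{eigen} and \ref{free}, each of (i), (iv) and (v) implies (ii). A faithful irreducible representation is a dense point of $\widehat A$, so (ii) implies (i).

(iii)$\Rightarrow$(iv). Let $Y$ be an irreducible $\omega$-representation of $H$. The pair $(\pi\otimes1,U|_H\otimes Y)$ is irreducible, since $\pi$ and $Y$ are. Its integrated form has the same kernel as the homomorphism $A\rtimes_\omega H\to\M(B\otimes\K(\HH_Y))$ given by the inclusion of $A$ and $s\mapsto u_s\otimes Y_s$. This kernel is zero by (a).

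(ii)$\Rightarrow$(iii). Let $\pi$ be faithful and free. Then $B$ is separable, nuclear and prime. The pair $(\Ind\pi,V)$ is covariant for the dual action, and under Takai duality it integrates to the faithful representation $\pi\otimes\id$ of $A\otimes\K(L^2(G))$. So the dual action satisfies (iii), and hence (ii) by the implications already proved. Let $\pi'\rtimes U'$ be a faithful representation of $B$ which is free for $\theta$. After the Fourier transform, its induced representation is generated by $\pi'(a)\otimes1$, $U'_t\otimes\lambda_t$ and $L^\infty(G)$. For $x\in\pi'(A)'$ the function $s\mapsto U'_sxU_s'^*$ commutes with all of these, so $x$ is scalar. Thus $\pi'$ is irreducible.

Finally, (ii) now implies (iv), and free representations have trivial stabilizers. So (ii) implies (v).
\end{proof}

\end{document}
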